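# Tight Bounds for Sampling Multiple Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of sampling $q$ edges from a graph with $n$ vertices and $m$ edges, using degree and neighbor queries. Eden, Mossel and Rubinfeld (RANDOM 2021) gave an amortized algorithm whose samples are pointwise $\epsilon$-close to uniform. The leading term of its cost is $\tilde O(\sqrt q\, n/(\epsilon\sqrt m))$, which is known to be essentially optimal when $\epsilon$ is constant.

We give an algorithm that, with high probability, returns $q$ independent and *exactly* uniform edges in expected time
$$O\left(n\sqrt{q\log n/m}+n^{1/3}q^{2/3}+q\right).$$
It needs to know neither $m$ nor $q$, and it improves polynomially on the known bounds for exact sampling. We also prove a lower bound showing that the term $n^{1/3}q^{2/3}$ is inherent. For every failure probability $\delta\le 1/n$, this determines the complexity of the problem up to a constant factor, in all of $n,m,q,\epsilon$ and $\delta$.

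## 1 Introduction

Many sublinear-time graph algorithms use uniformly random edges, although the usual representation of a graph gives direct access only to its vertices. We consider the task of generating such edges in the adjacency list query model, which allows uniform vertex queries, degree queries and neighbor queries. A distribution is *pointwise $\epsilon$-close* to uniform if it gives each edge probability in $(1\pm\epsilon)/m$. We allow $\epsilon=0$, which is exact sampling.

The cost of a single sample is understood. Eden and Rosenbaum [ER18] gave an $\tilde O(n/\sqrt{\epsilon m})$ algorithm and an $\Omega(n/\sqrt m)$ lower bound, where $\tilde O$ hides logarithmic factors only. Tětek and Thorup [TT22] made the dependence on $1/\epsilon$ logarithmic. Eden, Narayanan and Tětek [ENT23] sampled an exactly uniform edge in time $O(n/\sqrt m)$, given a constant-factor estimate of $m$.

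For $q$ samples, Eden, Mossel and Rubinfeld [EMR21] showed that preprocessing helps. Apart from an initial estimate of $m$, their algorithm costs $\tilde O(\sqrt q\,n/(\epsilon\sqrt m)+q/\epsilon)$. Tětek and Thorup [TT22] proved a lower bound of $\Omega(\sqrt q\,n/\sqrt m+q)$ in the sublinear regime. They nearly matched it with exact samples in a stronger model, where adjacency lists are sorted by a random hash function. In the adjacency list model they obtained $\tilde O(\sqrt{qn}+q)$ when $m=\Omega(n)$.

Thus the known ways to avoid the factor $1/\epsilon$ cost either $qn/\sqrt m$ or $\sqrt{qn}$. We show that one can do better than both, and we determine how much better.

### 1.1 Results

As in [EMR21], the algorithm has a preprocessing procedure and a sampling procedure. Throughout, an expression with $\epsilon$ in its denominator is infinite when $\epsilon=0$.

**Theorem 1.1 (Informal; see Theorem 3.8).** *Let $1\le s\le n$, $\epsilon\in[0,\frac12]$ and $\delta\in(0,1)$. There is a preprocessing procedure that makes $O(s)$ queries and succeeds with probability at least $1-\delta$. If it succeeds, then each call to the sampling procedure returns an independent edge that is pointwise $\epsilon$-close to uniform, in expected time*
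$$O\left(\min\left\{\frac{n^2\log(n/\delta)}{ms}+\sqrt{\frac ns}\ ,\ \ 1+\frac{n^2\log(n/\delta)}{\epsilon^2ms}\right\}\right).$$

The first expression in the minimum is the new one, and it holds for $\epsilon=0$. The second is the trade-off of [EMR21], here with a single logarithm and without an estimate of $m$.

Balancing the two costs gives a bound for $q$ samples. Our second result is that this bound cannot be improved, except by the two obvious alternatives of reading all degrees or drawing each edge separately.

**Theorem 1.2 (Informal; see Theorems 3.9 and 4.4).** *Let $\delta\le1/n$, let $A=n\sqrt{q\log(1/\delta)/m}$, and suppose that $m$ is known up to a constant factor. The optimal expected time for sampling $q$ edges that are pointwise $\epsilon$-close to uniform, with failure probability $\delta$, is*
$$\Theta\left(q+\min\left\{n,\ \ \frac{qn}{\sqrt m},\ \ \frac A\epsilon,\ \ A+n^{1/3}q^{2/3}\right\}\right).$$

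Knowledge of $m$ is used only for the term $qn/\sqrt m$, which comes from [ENT23]. For larger $\delta\le1/100$, our upper and lower bounds are within a factor $O(\sqrt{\log n})$ of each other.

Here are some consequences.

* For $q\le n^4/m^3$, exact samples cost asymptotically the same as samples with constant $\epsilon$. For example, take $m=n^{5/4}$ and $q=n^{1/4}$. Exact sampling now costs $\tilde O(n^{1/2})$, whereas both [TT22] and [ENT23] give about $n^{5/8}$.
* Hash-ordered adjacency lists are polynomially more powerful than ordinary ones. For $m=n^{3/2}$ and $q=n^{1/2}$, exact sampling costs $\tilde O(n^{1/2})$ with them [TT22] and $\Theta(n^{2/3})$ without them.
* A positive failure probability is necessary. An exact sampler that never fails must make $\Omega(\min\{n,qn/\sqrt m\})$ queries (Lemma 4.1).

**Simulating random edge queries.** Exact samples can replace uniform edge queries in any algorithm, with no change to its analysis. An algorithm that makes $q$ such queries, for instance one from [ABG+18, AKK19], can therefore be run without them. The additional expected time is $O(n\sqrt{q\log n/m}+n^{1/3}q^{2/3}+q)$, and the additional failure probability is $1/n$.

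**Counting edges.** The algorithm also gives a $(1\pm\gamma)$-approximation of $m$ in expected time $O\big(n\sqrt{\log n}/(\gamma\sqrt m)+n^{1/3}/\gamma^{4/3}\big)$ (Corollary 3.10). Earlier bounds for general graphs in this model are $\tilde O(n/(\gamma^2\sqrt m))$ [ERS19] and, when $m=\Omega(n)$, $\tilde O(\sqrt n/\gamma+1/\gamma^2)$ [TT22].

### 1.2 Technical Overview

Call a vertex *light* if its degree is at most a threshold $\tau$, and *heavy* otherwise. Edges leaving light vertices are easy to sample by rejection. To reach heavy vertices, [EMR21] stores a set $S$ of $s$ uniform vertices and follows a random edge out of $S$. This reaches $v$ with probability proportional to the number $d_S(v)$ of its neighbors in $S$, which is only approximately proportional to $d(v)$.

One could correct this bias by testing random neighbors of $v$ for membership in $S$. However, it takes about $n/s$ tests to see one member. The total cost $s+qn/s$ is then at least $\sqrt{qn}$.

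We instead use $S$ to draw a second set $R$, consisting of the heavy endpoints of $2s$ random edges out of $S$. This set is biased towards high degrees. For a suitable $\tau$, every heavy vertex belongs to $R$ with probability $\Omega(1/B)$, where $B\approx\sqrt{n/s}$.

We then define weights. Light vertices get weight $1$, vertices of $R$ get a weight between $1$ and $B$ that compensates for their inclusion probability, and all other vertices get weight $0$. We can sample an edge $(u,v)$ with probability exactly proportional to the weight of $u$. This reaches $v$ with probability proportional to the total weight $W(v)$ of its neighbors.

It remains to accept $v$ with probability proportional to $d(v)/W(v)$. With high probability $W(v)\ge d(v)/4$ for all heavy $v$. Since the weights are at most $B$, a Bernoulli factory makes this decision exactly after inspecting $O(B)$ random neighbors. The correction thus costs $\sqrt{n/s}$ rather than $n/s$.

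For the lower bound, we hide $K$ cliques among isolated vertices and replace one of them by a slightly larger random regular graph of the same degree. A correct sampler must output noticeably more edges from the larger component. To notice the change, it must either hit that component often with random vertices or see many collisions inside it. Balancing these two costs gives $n^{1/3}q^{2/3}$.

### 1.3 Comparison to Previous Work

The treatment of light edges is from [ER18]. The set $S$ and the procedure Sample-Approximate below are from [EMR21]. Our only substantive change to that part is to discard a few vertices of largest degree from $S$. This replaces both the repeated choice of $S$ and the estimate of $m$.

The use of a Bernoulli factory to remove bias in edge sampling is due to [ENT23]; an approximate correction of the same kind appears in [AL26]. In our terms, [ENT23] takes $R=\emptyset$. Heavy vertices must then have many light neighbors, which forces $\tau=\Omega(\sqrt m)$ and prevents amortization. The weighted set $R$ is the new ingredient that permits a smaller threshold. Searching from both ends in this way is similar in spirit to bidirectional PageRank estimation [LBG16].

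Bernoulli factories for division are known [NP05, Mor21]. We include a short one, adapted from Huber's gambler's ruin constructions [Hub16, Hub17], because we need a bound on its running time even when the preprocessing has failed.

The lower bound of [TT22] holds even when a query returns a whole neighborhood, so it cannot capture the cost of exactness in the adjacency list model. Our lower bound has two parts. The first is a quantitative version of the planted clique argument of [GR08, ER18]. The second uses the regular graphs described above, analyzed with the standard switching method [McK81].

### 1.4 Further Related Work

**Sampling edges in other settings.** Eden, Ron and Rosenbaum [ERR19] sample a single edge more quickly in graphs of bounded arboricity. Adar and Levi [AL26] sample edges using independent-set queries. Our lower bound is for general graphs, and it does not apply when pair queries or independent-set queries are available.

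**Estimation from edge samples.** Motwani, Panigrahy and Xu [MPX07] and Beretta and Tětek [BT24] estimate sums by balancing uniform samples against collisions. In particular, [BT24] approximates $m$ with $O(n^{1/3}/\gamma^{4/3})$ queries when uniform edges are *given*. The same balance produces the exponent $1/3$ here. See [BCS26] for edge counting with further types of queries.

## 2 Preliminaries

Let $G=(V,E)$ be a simple undirected graph on $V=[n]$ with at least one edge. The algorithm knows $n$ and may use the following queries.

* **Uniform vertex queries** return a uniformly random vertex.
* **Degree queries** return the degree $d(v)$ of a given vertex $v$.
* **Neighbor queries** return the $i$-th neighbor of $v$, in an arbitrary fixed order, or $\bot$ if $i>d(v)$.

As in [EMR21], each undirected edge is viewed as two oriented edges. Thus $m=|E|=\sum_vd(v)$ and $d_{\rm avg}=m/n$. We write $\Gamma(v)$ for the set of neighbors of $v$.

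For a multiset $S$ of vertices, $E(S)$ is the multiset of edges $(u,v)$ with $u\in S$, and $m(S)=|E(S)|$. The number of elements of $S$ in $\Gamma(v)$, counted with multiplicity, is $d_S(v)$. Note that $\sum_vd_S(v)=m(S)$.

Arithmetic operations and the generation of a uniform random number take unit time.

**Definition 2.1.** A distribution on $E^q$ is *$\epsilon$-uniform* if each coordinate, conditioned on any values of the preceding ones, is pointwise $\epsilon$-close to uniform. An algorithm is a *$(q,\epsilon,\delta)$-sampler* for a class of graphs if, on each graph in the class, its output is within total variation distance $\delta$ of an $\epsilon$-uniform distribution on $E^q$.

The only $0$-uniform distribution is that of $q$ independent uniform edges. A mixture of $\epsilon$-uniform distributions is $\epsilon$-uniform. The definition therefore covers the guarantee of [EMR21], where the samples are independent and pointwise close to uniform given a successful preprocessing.

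We use the following Chernoff bounds. If $X$ is a sum of independent $[0,1]$-valued variables with mean $\mu$, and $0\le\gamma\le1$, then
$$\Pr[X\ge(1+\gamma)\mu]\le e^{-\gamma^2\mu/3},\qquad \Pr[X\le(1-\gamma)\mu]\le e^{-\gamma^2\mu/2}.\tag{1}$$

## 3 Multiple Edge Sampling

We first present the two procedures for a fixed preprocessing budget $s$. We then show how to sample $q$ edges without choosing $s$ in advance.

### 3.1 Preprocessing

We rely on two known results.

**Theorem 3.1 (The alias method [Wal77]).** *Given $\ell$ nonnegative weights with positive sum, one can build in time $O(\ell)$ a table from which an index is sampled in time $O(1)$, with probability proportional to its weight.*

In particular, a table for the degrees in $S$ lets us draw a uniform edge of $E(S)$ with one neighbor query.

**Theorem 3.2 (Negative association [DR98]).** *Throw balls independently, not necessarily uniformly, into bins. For each bin $u$, let $X_u\in[0,1]$ be a nondecreasing function of the number of balls in $u$. Then (1) holds for $X=\sum_uX_u$.*

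> **Preprocessing**$(n,s,\delta)$
>
> 1. Let $\lambda=\lceil\ln(5n/\delta)\rceil$ and $B=\lceil\sqrt{n/s}\,\rceil$.
> 2. Draw $s$ independent uniform vertices and query their degrees. Discard the $\min\{s,\lambda\}$ draws of largest degree, and let $S$ be the remaining multiset.
> 3. Let $\bar d=m(S)/s$ and $\tau=\lceil\max\{48\lambda n/s,\ B\bar d\}\rceil$. Call $v$ *light* if $d(v)\le\tau$, and *heavy* otherwise.
> 4. If $m(S)=0$, let $R=\emptyset$. Otherwise build a table for the degrees in $S$, draw $2s$ independent uniform edges of $E(S)$, and let $R$ be the set of heavy vertices that occur as their second endpoints.
> 5. Store $R$ in a hash table. This implicitly defines the weights
> $$w(u)=\begin{cases}1&\text{if $u$ is light,}\\ \max\{1,\ B\tau/d(u)\}&\text{if }u\in R,\\ 0&\text{otherwise.}\end{cases}$$
> 6. If $R\neq\emptyset$, build a table for the values $w(u)d(u)$, $u\in R$. Let $Z=n\tau+\sum_{u\in R}w(u)d(u)$.

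We always have $0\le w(u)\le B$, and $w(u)$ can be evaluated with one degree query in expected constant time. Let
$$W(v)=\sum_{u\in\Gamma(v)}w(u)\qquad\text{and}\qquad\mu_v=\frac{s\,d(v)}n.$$
The algorithm never computes $W(v)$.

**Definition 3.3.** The preprocessing is *successful* if the following hold.

* (a) $\bar d\le10\,d_{\rm avg}$.
* (b) $|d_S(v)-\mu_v|\le\sqrt{12\lambda\mu_v}$ for every $v$ with $\mu_v\ge3\lambda$.
* (c) $W(v)\ge d(v)/4$ for every heavy $v$.

A heavy vertex has $\mu_v>48\lambda$. Hence (b) implies
$$d_S(v)\ge\frac{s\,d(v)}{2n}\qquad\text{for every heavy }v.\tag{2}$$

**Lemma 3.4.** *For an integer $1\le s\le n$, Preprocessing makes $O(s)$ queries, takes expected time $O(s)$, and is successful with probability at least $1-\delta$. If it is successful, then*
$$\frac Zm=O\left(\frac{n^2\lambda}{ms}+\sqrt{\frac ns}\right)\qquad\text{and}\qquad B\sum_{v\text{ heavy}}d(v)\le2Z.\tag{3}$$

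*Proof.* The bounds on queries and time follow from Theorem 3.1 and linear-time selection. We consider the three conditions in turn.

*Condition (a).* Let $\Delta=8s\,d_{\rm avg}/\lambda$. By Markov's inequality, a draw has degree greater than $\Delta$ with probability at most $\lambda/(8s)$. The probability of at least $\lambda$ such draws is at most
$$\binom s\lambda\left(\frac\lambda{8s}\right)^\lambda\le(e/8)^\lambda\le e^{-\lambda}.$$
If there are fewer, all of them are discarded. In that case $m(S)\le\Sigma$, where $\Sigma$ is the sum of the degrees of the draws that have degree at most $\Delta$.

Since $e^y\le1+(e-1)y$ on $[0,1]$, we have
$$\mathbb E[e^{\Sigma/\Delta}]\le e^{(e-1)s\,d_{\rm avg}/\Delta}\le e^{\lambda/4}.$$
As $10s\,d_{\rm avg}/\Delta=5\lambda/4$, Markov's inequality gives $\Pr[\Sigma\ge10s\,d_{\rm avg}]\le e^{-\lambda}$. So (a) fails with probability at most $2e^{-\lambda}$.

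*Condition (b).* Fix $v$ with $\mu_v\ge3\lambda$. The number of draws in $\Gamma(v)$ is binomial with mean $\mu_v$. By (1), it is within $\sqrt{3\lambda\mu_v}$ of its mean except with probability $2e^{-\lambda}$. Discarding changes it by at most $\lambda\le\sqrt{3\lambda\mu_v}$. So (b) fails with probability at most $2ne^{-\lambda}$.

*Condition (c).* Fix any $S$ that satisfies (b); this also fixes $\tau$. We may assume that some vertex is heavy, so $m(S)>0$ by (2). Each draw in Step 4 ends at a given heavy vertex $u$ with probability
$$\frac{d_S(u)}{m(S)}\ge\frac{d(u)}{2n\bar d}\ge\frac{B\,d(u)}{2n\tau}\ge\frac1{2s}\cdot\frac{d(u)}{B\tau}.$$
Here we used (2), then $\tau\ge B\bar d$, and then $B^2\ge n/s$. It follows that
$$\Pr[u\in R]\ge1-e^{-d(u)/(B\tau)}\ge\frac12\min\left\{1,\frac{d(u)}{B\tau}\right\}.$$
Thus $\mathbb E[w(u)]\ge1/2$ for heavy $u$, and the same is clearly true for light $u$.

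Each $w(u)/B$ lies in $[0,1]$ and is a nondecreasing function of the number of draws that end at $u$. Theorem 3.2 therefore applies to $W(v)/B$, whose mean is at least $d(v)/(2B)$. Since $B\le2\sqrt{n/s}\le2n/s$, a heavy vertex $v$ has $d(v)>24\lambda B$. Hence
$$\Pr[W(v)<d(v)/4]\le e^{-d(v)/(16B)}\le e^{-\lambda}.$$

Altogether, the failure probability is at most $(2+2n+n)e^{-\lambda}\le\delta$.

It remains to prove (3). We have $|R|\le2s$ and $sB\le2n$, so
$$\sum_{u\in R}w(u)d(u)\le m+2sB\tau\le m+4n\tau.$$
Thus $Z\le m+5n\tau$. By (a), $\tau=O(\lambda n/s+B\,d_{\rm avg})$, which gives the first part of (3). For the second part, summing (2) gives $\sum_{v\text{ heavy}}d(v)\le2n\,m(S)/s=2n\bar d$, and $nB\bar d\le n\tau\le Z$. ∎

### 3.2 Sampling an edge

#### 3.2.1 Dividing by an unknown probability

The next procedure receives a number $r\in(0,\frac12]$ and a coin that shows heads with an unknown probability $p$.

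> **Divide**$(r,\text{coin})$
>
> Let $k=1$. For $j=2,3,\dots$, run the following phase with $a_j=2r(1-1/j)$.
>
> 1. While $0<k<j^2$, do one of the following, each with probability $1/2$:
>    * flip the coin, and increase $k$ by one if it shows heads;
>    * decrease $k$ by one with probability $a_j$.
> 2. If $k=0$, **accept**.
> 3. With probability $(1-1/j^2)^{j^2}$, continue to the next phase. Otherwise **reject**.

**Lemma 3.5.** *For every $p\in[0,1]$, Divide takes expected time $O(1/(p+r))$. If $p\ge2r$, it accepts with probability exactly $r/p$.*

*Proof.* An iteration of Step 1 moves $k$ with probability $(p+a_j)/2\ge(p+r)/2$. The moves in phase $j$ form a walk with a fixed bias on $\{0,\dots,j^2\}$. If $p\ge a_j$, each move increases $k^2$ by at least $1$ in expectation. Otherwise the same is true of $(j^2-k)^2$. In either case the phase has at most $j^4$ moves in expectation.

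Phase $j$ is reached with probability at most $e^{-(j-2)}$. So the expected number of iterations is at most
$$\sum_{j\ge2}e^{2-j}\cdot\frac{2j^4}{p+r}=O\left(\frac1{p+r}\right).$$

Now let $p\ge2r$. Define $\Phi=(a_j/p)^k$ during phase $j$, with $\Phi=1$ after acceptance and $\Phi=0$ after rejection. Then $\Phi\in[0,1]$. An iteration of Step 1 multiplies $\Phi$ in expectation by
$$\frac p2\cdot\frac{a_j}p+\frac{a_j}2\cdot\frac p{a_j}+1-\frac{p+a_j}2=1.$$
Step 3 also preserves its expectation, because there $k=j^2$ and $a_j/a_{j+1}=1-1/j^2$. Hence $\Phi$ is a bounded martingale. The procedure halts almost surely, so its acceptance probability equals the initial value $a_2/p=r/p$. ∎

#### 3.2.2 The sampling procedures

Each of the two procedures below makes one *attempt*, which either returns an edge or fails.

> **Sample-Exact**
>
> 1. Obtain an edge $(u,v)$ as follows.
>    * With probability $n\tau/Z$, choose $u\in V$ and $i\in[\tau]$ uniformly. If $i\le d(u)\le\tau$, let $v$ be the $i$-th neighbor of $u$. If not, **fail**.
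>    * With the remaining probability, choose $u\in R$ with probability proportional to $w(u)d(u)$, and let $v$ be a uniform neighbor of $u$.
> 2. With probability $1/9$, stop here: **return** $(u,v)$ if $u$ is light, and **fail** if $u$ is heavy.
> 3. If $v$ is light, **fail**.
> 4. Run Divide with $r=1/(8B)$ and the following coin: choose a uniform neighbor $y$ of $v$, and show heads with probability $w(y)/B$. If Divide rejects, **fail**.
> 5. Choose a uniform neighbor $z$ of $v$ and **return** $(v,z)$.

**Lemma 3.6.** *If the preprocessing is successful, Sample-Exact returns each edge with probability exactly $1/(9Z)$ and takes expected time $O(1)$. After any preprocessing, its expected time is $O(B)$.*

*Proof.* Step 1 produces each edge $(u,v)$ with probability $w(u)/Z$. Indeed, for light $u$ the probability is $\frac{n\tau}Z\cdot\frac1{n\tau}$. For $u\in R$ it is $\frac{w(u)d(u)}Z\cdot\frac1{d(u)}$, and for all other $u$ it is zero.

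An edge that leaves a light vertex can be returned only in Step 2. This happens with probability $1/(9Z)$.

Now let $v$ be heavy. Step 4 is reached at $v$ with probability $\frac89\cdot\frac{W(v)}Z$. The coin shows heads with probability $p_v=W(v)/(B\,d(v))$, and $p_v\ge1/(4B)=2r$ by (c). By Lemma 3.5, Divide accepts with probability $r/p_v=d(v)/(8W(v))$. So each edge $(v,z)$ is returned with probability
$$\frac89\cdot\frac{W(v)}Z\cdot\frac{d(v)}{8W(v)}\cdot\frac1{d(v)}=\frac1{9Z}.$$

All steps other than Step 4 take constant time. By Lemma 3.5 and (3), the expected time spent in Step 4 is at most
$$\sum_{v\text{ heavy}}\frac{W(v)}Z\cdot O\left(\frac1{p_v}\right)=O\left(\frac BZ\sum_{v\text{ heavy}}d(v)\right)=O(1).$$
After an arbitrary preprocessing, Lemma 3.5 still bounds it by $O(1/r)=O(B)$. ∎

The second procedure is that of [EMR21], adapted to our preprocessing. For $\epsilon>0$, let
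$$\tau'=\left\lceil\frac{108\lambda n}{\epsilon^2s}\right\rceil\qquad\text{and}\qquad Z'=n\tau'+n\bar d.$$
For $\epsilon=0$, let $Z'=\infty$.

> **Sample-Approximate**
>
> * With probability $n\tau'/Z'$, choose $u\in V$ and $i\in[\tau']$ uniformly. If $i\le d(u)\le\tau'$, **return** the $i$-th edge leaving $u$. If not, **fail**.
> * With the remaining probability, choose a uniform edge $(u,v)$ of $E(S)$. If $d(v)>\tau'$, **return** a uniform edge leaving $v$. If not, **fail**.

**Lemma 3.7.** *Let $0<\epsilon\le\frac12$. Sample-Approximate takes time $O(1)$. If the preprocessing is successful, it returns each edge with probability in $(1\pm\epsilon/3)/Z'$.*

*Proof.* The time bound is immediate. An edge leaving a vertex of degree at most $\tau'$ is returned with probability $1/Z'$. If $d(v)>\tau'$, then $\mu_v>108\lambda/\epsilon^2$, and (b) gives $d_S(v)\in(1\pm\epsilon/3)\mu_v$. An edge leaving such a vertex is returned with probability
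$$\frac{n\bar d}{Z'}\cdot\frac{d_S(v)}{s\bar d}\cdot\frac1{d(v)}=\frac1{Z'}\cdot\frac{d_S(v)}{\mu_v}.\qquad∎$$

From now on, an attempt means a call to Sample-Exact if $Z\le Z'$, and a call to Sample-Approximate otherwise. The sampling procedure repeats attempts until an edge is returned. We can now prove the formal version of Theorem 1.1.

**Theorem 3.8.** *Let $1\le s\le n$ be an integer, let $\epsilon\in[0,\frac12]$ and $\delta\in(0,1)$, and let $\lambda=\lceil\ln(5n/\delta)\rceil$. Define*
$$x(s)=\min\left\{\frac{n^2\lambda}{ms}+\sqrt{\frac ns}\ ,\ \ 1+\frac{n^2\lambda}{\epsilon^2ms}\right\}.$$
*The preprocessing makes $O(s)$ queries, takes expected time $O(s)$, and is successful with probability at least $1-\delta$. Given any successful outcome, the following hold.*

1. *An attempt takes expected time $O(1)$ and returns an edge with probability at least $c/x(s)$, for an absolute constant $c\in(0,1]$.*
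2. *Calls to the sampling procedure return independent edges, each pointwise $\epsilon$-close to uniform. Each call takes expected time $O(x(s))$.*

*Neither procedure needs any information about $m$.*

*Proof.* The claims about the preprocessing are in Lemma 3.4. By Lemmas 3.6 and 3.7, an attempt takes expected time $O(1)$ and returns an edge with probability at least $m/(9\min\{Z,Z'\})$. By (a), $Z'/m=O(1+n^2\lambda/(\epsilon^2ms))$. Together with (3), this proves the first item. Wald's identity then gives the time bound in the second.

Given the preprocessing, attempts are independent. An edge returned by Sample-Exact is uniform. For Sample-Approximate, the probability of any given edge, conditioned on some edge being returned, lies between
$$\frac{1-\epsilon/3}{1+\epsilon/3}\cdot\frac1m\ge\frac{1-\epsilon}m\qquad\text{and}\qquad\frac{1+\epsilon/3}{1-\epsilon/3}\cdot\frac1m\le\frac{1+\epsilon}m.\qquad∎$$

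### 3.3 Sampling $q$ edges

The best budget $s$ depends on $m$ and $q$, and we find it by doubling. The following procedure produces a stream of edges, and it is suspended whenever no further edge is needed. Each epoch is limited by a number of attempts. A limit on time could bias the output, because the duration of an attempt is correlated with the edge it returns.

> **Sample-Edges**$(n,\epsilon,\delta)$
>
> 1. For $s=1,2,4,\dots$, while $s<n$, run *epoch* $s$:
>    * invoke Preprocessing$(n,s,\delta/n)$;
>    * make $s$ attempts, and output every edge that is returned.
> 2. Query all degrees and build a table for them. From then on, repeatedly choose a vertex with probability proportional to its degree, and output a uniform edge leaving it.

**Theorem 3.9.** *Let $\epsilon\in[0,\frac12]$, $\delta\in(0,1)$ and $q\ge1$. When stopped after $q$ outputs, Sample-Edges is a $(q,\epsilon,\delta)$-sampler for all graphs. Its expected time is*
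$$O\left(q+\min\left\{n,\ \ \frac n\epsilon\sqrt{\frac{q\log(n/\delta)}m},\ \ n\sqrt{\frac{q\log(n/\delta)}m}+n^{1/3}q^{2/3}\right\}\right).$$

*Proof.* For the analysis, draw the outcomes of all the preprocessing calls in advance. There are at most $n$ epochs, so all these calls are successful with probability at least $1-\delta$. Condition on successful outcomes, and also on which attempts return an edge. The outputs are then independent, and each is pointwise $\epsilon$-close to uniform. A mixture of such distributions is $\epsilon$-uniform, which proves correctness.

We turn to the running time. A complete epoch $s$ has expected cost $O(s(1+B\delta/n))=O(s)$, by Lemmas 3.4, 3.6 and 3.7. This cost is independent of the earlier epochs. In particular, the total expected time is $O(n+q)$.

Let $\lambda=\lceil\ln(5n^2/\delta)\rceil$ be the value used in the epochs, and put
$$A'=n\sqrt{q\lambda/m},\qquad s_0=\min\{q+A'/\epsilon,\ \ A'+n^{1/3}q^{2/3}\}.$$
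We claim that $x(s_0)\le s_0/q$. If $s_0=q+A'/\epsilon$, then
$$x(s_0)\le1+\frac{A'^2}{q\epsilon^2s_0}\le1+\frac{A'}{q\epsilon}=\frac{s_0}q.$$
Otherwise,
$$x(s_0)\le\frac{A'^2}{qs_0}+\sqrt{\frac n{s_0}}\le\frac{A'}q+\left(\frac nq\right)^{1/3}=\frac{s_0}q.$$

Consider an epoch $s\ge2s_0/c$ with a successful preprocessing. Since $x(\cdot)$ is decreasing, the number of edges it produces is binomial with mean at least $cqs/s_0\ge2q$. By (1), and allowing for an unsuccessful preprocessing, epoch $s$ produces fewer than $q$ edges with probability at most $e^{-cs/(8s_0)}+\delta/n$.

Only in that event do we proceed to the next epoch, or to Step 2 if $2s\ge n$. Either costs $O(s)$ in expectation, apart from $O(1)$ per output in Step 2. Summing over powers of two, the expected time is
$$O(q+s_0)+\sum_{2s_0/c\le s<n}O(s)\left(e^{-cs/(8s_0)}+\frac\delta n\right)=O(q+s_0).\qquad∎$$

Since the algorithm knows $Z$, the success rate of Sample-Exact also reveals $m$.

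**Corollary 3.10.** *For $\gamma\in(0,1)$, one can output a value that lies in $(1\pm\gamma)m$ with probability at least $2/3$, in expected time*
$$O\left(\frac{n\sqrt{\log n}}{\gamma\sqrt m}+\frac{n^{1/3}}{\gamma^{4/3}}\right).$$

*Proof.* Let $q=\lceil40/\gamma^2\rceil$, $\epsilon=0$ and $\delta=1/10$. Run the epochs until a single epoch produces at least $q$ edges. If none does, compute $m$ from all the degrees. Otherwise keep that epoch's preprocessing, and make fresh attempts until $q$ more edges are returned. If this takes $\nu$ attempts, output $9Zq/\nu$.

Let $p$ be the probability that an attempt returns an edge. With probability at least $0.9$ all preprocessing calls are successful, and then $p=m/(9Z)$. The variable $\nu$ has mean $q/p$ and variance at most $q/p^2$. By Chebyshev's inequality, $\nu\in(1\pm\gamma/2)q/p$ with probability at least $0.9$, and then the output is in $(1\pm\gamma)m$.

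By the proof of Theorem 3.9, the epochs and the possible reading of all degrees cost $O(s_0)$ in expectation. Given its preprocessing, epoch $s$ triggers the fresh attempts with probability at most $sp/q$, by Markov's inequality. It therefore gains at most $(sp/q)(q/p)=s$ attempts in expectation, which does not change the bound. (The same accounting is used in [FS26].) ∎

## 4 The Lower Bound

Throughout this section, $q\ge1$ and $1\le m\le n^2/400$ are integers, $\epsilon\in[0,\frac12]$, and $\delta\in(0,\frac1{100}]$. Let
$$L=\ln(1/\delta)\qquad\text{and}\qquad A=n\sqrt{qL/m}.$$
Let $\mathcal G$ be the class of graphs on $[n]$ with between $m$ and $20m$ oriented edges. Fix a $(q,\epsilon,\delta)$-sampler for $\mathcal G$, and let $T$ be its largest expected number of queries on a graph in $\mathcal G$. Uniform vertex queries do not depend on the graph, so we regard them as internal randomness.

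### 4.1 The cost of a small failure probability

**Lemma 4.1.** $T=\Omega(T_1)$, *where* $T_1=\min\{n,\ qn/\sqrt m,\ A\}$.

*Proof.* Let $\ell=\min\{q,L\}\ge1$, so that $T_1=\min\{n,\ n\sqrt{q\ell/m}\}$. We may assume that $q\le m$. Otherwise we keep only the first $m$ outputs, for which the claimed bound is already $\Omega(n)$. We may also assume that $T\le n/160$.

Let $G_0$ have $m_0\in\{m,m+1\}$ oriented edges and a set $U$ of at least $n/2$ isolated vertices. Let $k=\lceil\sqrt{m_0\ell/q}\,\rceil+1$. Then $k\le3\sqrt{m_0\ell/q}\le n/4$. Form $G_1$ by adding a clique on $k$ uniformly chosen vertices of $U$. It has at most $10m_0$ edges, so both graphs are in $\mathcal G$.

The clique contains at least $m_0\ell/q$ edges, which is at least an $\ell/(2q)$ fraction of the edges of $G_1$. Since $\epsilon\le1/2$, the probability that the sampler outputs no clique edge on $G_1$ is at most
$$\left(1-\frac\ell{4q}\right)^q+\delta\le e^{-\ell/4}+e^{-L}\le1.04\,e^{-\ell/4}.$$

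On $G_0$, with probability at least $1-1/20-\delta\ge0.9$, the sampler makes at most $20T$ queries and outputs only edges of $G_0$. Fix random choices of the sampler for which this happens. The clique avoids all queried vertices with probability at least
$$\left(1-\frac{20T}{n/4}\right)^k\ge e^{-160Tk/n}.$$
In that case the execution on $G_1$ is the same as on $G_0$.

It follows that $0.9\,e^{-160Tk/n}\le1.04\,e^{-\ell/4}$. Thus $160Tk/n\ge\ell/4-0.15\ge\ell/10$, and $T=\Omega(n\ell/k)=\Omega(n\sqrt{q\ell/m})$. ∎

### 4.2 The cost of accuracy

Let $U$ be a set of $b\ge10N$ vertices, and let $0\le h\le N/10$ be an even integer. Define a distribution $\mathcal D_h$ over graphs on $U$ as follows.

1. Choose a uniform set $X\subseteq U$ of size $N+h$, and a uniform simple $h$-regular graph $H$ on $X$. Such a graph exists because $h$ is even.
2. Join two vertices of $X$ exactly when they are *not* adjacent in $H$. Leave the vertices of $U\setminus X$ isolated.
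3. Order each adjacency list independently and uniformly at random.

Every vertex of $X$ has degree $N-1$, whatever the value of $h$. The distribution $\mathcal D_0$ is a randomly placed clique.

**Lemma 4.2.** *Let $h>0$ and $\eta=h/N$. Suppose that an algorithm makes at most $t\le N/20$ queries, accepts $\mathcal D_0$ with probability at least $1/2$, and accepts $\mathcal D_h$ with probability at most $2\delta$. Then*
$$L=O\left(\eta^2\left(\frac{tN}b+\frac{t^2}N\right)\right).$$

*Proof.* We bound the Kullback–Leibler divergence of the transcript under $\mathcal D_0$ from the transcript under $\mathcal D_h$. The transcript includes the algorithm's random choices. We use the chain rule, together with the inequality
$$\mathrm{KL}(P\|Q)\le\sum_y\frac{(P(y)-Q(y))^2}{Q(y)}.\tag{4}$$

Call a vertex *known* if its degree has been queried or it has been returned as a neighbor. Precede every neighbor query at an unknown vertex by a degree query. Omit repeated queries, degree queries at known vertices, and neighbor queries whose index exceeds the degree. At most $2t\le N/10$ queries remain.

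Fix a partial transcript. Let $I$ be the set of known vertices that lie in $X$, and let $k=|I|\le2t$. Let $F$ be the set of undirected edges revealed so far; all of them lie inside $I$.

Conditioned on the transcript, the pair $(X,H)$ is uniform among the pairs for which $X$ agrees with the known vertices and $H$ contains no edge of $F$. This is because the probability of seeing the revealed neighbors at the revealed indices depends only on the degrees, and so is the same for all such pairs. In particular, the conditional distribution is symmetric in the unknown vertices.

*Degree queries.* Let $b'\ge0.99b$ be the number of unknown vertices. The queried vertex is in $X$ with probability $p_0=(N-k)/b'$ under $\mathcal D_0$, and $p_h=(N+h-k)/b'$ under $\mathcal D_h$. Since $0.9N/b'\le p_h\le1/2$, inequality (4) bounds the contribution of this query by
$$\frac{(h/b')^2}{p_h(1-p_h)}=O\left(\frac{\eta^2N}b\right).$$

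*Neighbor queries.* We first show that under $\mathcal D_h$, for distinct $u,v\in I$,
$$\beta_{uv}:=\Pr[\{u,v\}\in H\mid\text{transcript}]\le2\eta.\tag{5}$$
Fix $X$. Let $\mathcal H$ be the set of $h$-regular graphs on $X$ that avoid $F$, and let $\mathcal H_{uv}$ consist of those that contain $\{u,v\}$.

For $H\in\mathcal H_{uv}$, consider the oriented edges $(y,z)$ of $H$ such that $y,z\notin I$ and $\{u,y\},\{v,z\}\notin H$. Their number is at least
$$(N+h)h-2kh-2h^2\ge0.7Nh.$$
For each of them, replace $\{u,v\},\{y,z\}$ by $\{u,y\},\{v,z\}$. The result $H'$ is simple and $h$-regular. It avoids $F$ because $y,z\notin I$, so $H'\in\mathcal H$.

A given $H'$ arises in at most $h^2$ ways, since $y$ and $z$ must be neighbors in $H'$ of $u$ and $v$ respectively. Hence $0.7Nh\,|\mathcal H_{uv}|\le h^2|\mathcal H|$, which proves (5).

Now consider a query at a new index of $u\in I$, after $f$ indices of $u$ have been queried. Given the graph, the answer is uniform among the $g=N-1-f$ neighbors of $u$ that have not appeared in its list. Let $J$ be the set of vertices in $I\setminus\{u\}$ that have not appeared in this list, and let
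$$\sigma=\frac{|J|}g=\frac{k-1-f}{N-1-f}\le\frac kN\le\frac1{10}.$$
A vertex $v\in J$ is returned with probability $1/g$ under $\mathcal D_0$, and $(1-\beta_{uv})/g$ under $\mathcal D_h$. Under both distributions, an answer outside $J$ is a uniform unknown vertex. By (4) and (5), the contribution of this query is at most
$$\sum_{v\in J}\frac{\beta_{uv}^2}{g(1-\beta_{uv})}+\frac{\left(\sum_{v\in J}\beta_{uv}/g\right)^2}{1-\sigma}\le\frac{4\eta^2\sigma}{0.8}+\frac{4\eta^2\sigma^2}{0.9}=O\left(\frac{\eta^2t}N\right).$$

Summing over the queries, the total divergence is $O(\eta^2(tN/b+t^2/N))$. On the other hand, the data processing inequality, applied to the event of acceptance, shows that the divergence is at least
$$\frac12\ln\frac1{2\delta}-\ln2\ge\frac L4.\qquad∎$$

We now place many copies of this construction side by side. Define
$$Y=\max\left\{n^{2/3}q^{1/3},\ \sqrt m,\ \epsilon\sqrt{qm/L}\right\},\qquad T_2=\frac{nq}Y=\min\left\{n^{1/3}q^{2/3},\ \frac{qn}{\sqrt m},\ \frac A\epsilon\right\}.$$
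The hard graphs will have $\Theta(Y)$ non-isolated vertices. If $Y\le n$, then $q\le n$ and hence $q\le Y$. Since also $Y^3\ge n^2q$, we have
$$T_2\le\sqrt{qY}\le Y\qquad\text{whenever }Y\le n.\tag{6}$$

**Lemma 4.3.** *If $Y\le n/30$ and $Y\le\sqrt{qm/L}/1000$, then $T=\Omega(T_2)$.*

*Proof.* We first fix the parameters. Let
$$K=\lceil2Y^2/m\rceil,\qquad N=\lfloor m/Y\rfloor,\qquad b=\lfloor n/K\rfloor,\qquad\eta_0=20\sqrt{KL/q}.$$
Since $Y^2\ge m$, we have $2\le K\le3Y^2/m$. The second assumption and $q\le Y$ give $m/Y\ge10^6$, and in particular $m\ge q$. Hence $Y\le KN\le3Y$. The first assumption then gives $b\ge10N$ and $b\ge n/(2K)$.

The definition of $Y$ gives $\eta_0\ge20\epsilon$, and the second assumption gives $\eta_0\le20\sqrt3/1000<1/20$. Also,
$$N\eta_0\ge\frac m{2Y}\cdot20\sqrt{\frac{2Y^2L}{mq}}=10\sqrt{\frac{2mL}q}\ge2.$$
Let $h$ be the least even integer that is at least $N\eta_0$, and let $\eta=h/N$. Then $\eta_0\le\eta\le2\eta_0$, so
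$$10\epsilon\le\eta\le\frac1{10}\qquad\text{and}\qquad\frac{400KL}q\le\eta^2\le\frac{1600KL}q.\tag{7}$$

Fix $K$ disjoint blocks of $b$ vertices, and leave all other vertices isolated. Let $G_0$ carry an independent copy of $\mathcal D_0$ on each block. There is a block $U$ that receives at most $T/K$ queries in expectation, over $G_0$ and the sampler's choices. Let $G_1$ be distributed like $G_0$, except that $U$ carries $\mathcal D_h$. The two graphs have $KN(N-1)$ and $(KN+h)(N-1)$ edges. Both numbers lie in $[m,4m]$, so both graphs are in $\mathcal G$.

Under an $\epsilon$-uniform distribution, consider the probability that an edge starts in $U$, conditioned on the preceding edges. For $G_0$ it is at most $(1+0.1\eta)/K$. For $G_1$ it is at least
$$(1-\epsilon)\frac{1+\eta}{K+\eta}\ge\frac{(1-0.1\eta)(1+\eta)}{K(1+\eta/2)}\ge\frac{1+0.3\eta}K.$$

Let $\mathcal E$ be the event that at most $(1+0.2\eta)q/K$ outputs start in $U$. By the two bounds above, the number of such outputs is stochastically dominated by a binomial variable for $G_0$, and dominates a binomial variable for $G_1$. By (1) and (7), each of these binomials is on the wrong side of the threshold with probability at most $e^{-\eta^2q/(400K)}\le\delta$. Adding the sampler's own error gives
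$$\Pr_{G_0}[\mathcal E]\ge1-2\delta\qquad\text{and}\qquad\Pr_{G_1}[\mathcal E]\le2\delta.$$

Let $t=\lfloor4T/K\rfloor$. If $t>N/20$, then $T\ge KN/80\ge Y/80$, and we are done by (6).

Otherwise, consider the following algorithm for a graph on $U$. It generates the other blocks itself and simulates the sampler. It accepts if the sampler halts after at most $t$ queries to $U$ and $\mathcal E$ occurs, and it rejects as soon as a further query to $U$ is needed. By Markov's inequality, it accepts $\mathcal D_0$ with probability at least $1-2\delta-1/4\ge1/2$. It accepts $\mathcal D_h$ with probability at most $2\delta$.

Lemma 4.2 and (7) now give
$$q=O\left(\frac{KtN}b+\frac{Kt^2}N\right)=O\left(\frac{T\cdot KN}n+\frac{T^2}{KN}\right)=O\left(\frac{TY}n+\frac{T^2}Y\right).$$
Thus $T=\Omega(\min\{nq/Y,\ \sqrt{qY}\})$, which is $\Omega(T_2)$ by (6). ∎

We can now prove the formal version of Theorem 1.2. For the upper bound we also use the main theorem of [ENT23]: given a constant-factor approximation of the number of edges, an exactly uniform edge can be sampled in expected time $O(n/\sqrt m)$.

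**Theorem 4.4.** *Let $q\ge1$, $1\le m\le n^2/400$, $\epsilon\in[0,\frac12]$ and $\delta\in(0,\frac1{100}]$. Put $A=n\sqrt{q\ln(1/\delta)/m}$ and*
$$T^*=q+\min\left\{n,\ \ \frac{qn}{\sqrt m},\ \ \frac A\epsilon,\ \ A+n^{1/3}q^{2/3}\right\}.$$
*Every $(q,\epsilon,\delta)$-sampler for the $n$-vertex graphs with between $m$ and $20m$ edges takes expected time $\Omega(T^*)$ on one of them. If $\delta\le1/n$, then some $(q,\epsilon,\delta)$-sampler takes expected time $O(T^*)$ on all of them. The implied constants are absolute.*

*Proof.* Writing the output takes time $\Omega(q)$, so the worst-case expected time is $\Omega(q+T)$. Lemma 4.1 gives $T=\Omega(T_1)$. We also have $q+T=\Omega(T_2)$, by the following three cases.

* If $Y>n/30$, then $T_2<30q$.
* If $\sqrt{qm/L}/1000<Y\le n/30$, then $T_2\le1000A$. Moreover, $T_2\le n$ by (6), and $T_2\le qn/\sqrt m$ by definition. Hence $T_2=O(T_1)$.
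* Otherwise Lemma 4.3 applies.

Finally, $T^*\le q+T_1+T_2$. Indeed, if $T_1\ne A$ or $T_2\ne n^{1/3}q^{2/3}$, then $T_1$ or $T_2$ equals one of the first three terms in the minimum. If not, their sum equals the fourth. This proves the lower bound.

For the upper bound, $\delta\le1/n$ implies $\ln(n/\delta)\le2\ln(1/\delta)$. If the minimum is attained by $qn/\sqrt m$, run the algorithm of [ENT23] $q$ times. Otherwise use Theorem 3.9. ∎

The restriction $m\le n^2/400$ loses nothing. For denser graphs, [ENT23] gives the optimal time $\Theta(q)$, which again equals $\Theta(T^*)$.
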